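\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{citecolor=magenta, linkcolor=blue, colorlinks=true}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\allones}{\mathbf{1}}
\newcommand{\Cerny}{\v{C}ern\'y}
\DeclareMathOperator{\rt}{rt}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\title{Short reset words via transitive permutation groups}
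\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{synchronising automaton; \Cerny\ conjecture; primitive permutation group}
\subjclass[2020]{20B15, 68Q45, 05C81}

\begin{document}

\begin{abstract}
We bound the length of a shortest reset word for a synchronising automaton with $n$ states whose permutation letters generate a transitive group, with no restriction on the other letters. If $k$ letters suffice for transitivity, then there is a reset word of length $O(k^{1/4}n^{11/4}\log^{7/4}n)$, which is subcubic over every fixed alphabet. If the group is primitive, then over any alphabet there is a reset word of length $O(n^2\log^3 n)$, unless the group is a Cameron group. This is within a polylogarithmic factor of the bound predicted by the \Cerny\ conjecture. For Cameron groups other than $A_n$ and $S_n$ we obtain $O(n^{5/2}\log^2n)$.
\end{abstract}

\maketitle

\section{Introduction}

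A transitive group moves a set through positions that meet a given multiset, on average, exactly as chance would predict. So either all of these intersections have the same size, or one of them is larger than average. The \emph{synchronisation hierarchy} of permutation groups \cite{ACS} records the ways in which the first alternative can occur, and Bamberg and Lansdown \cite{BL} have described it in terms of design-orthogonality. The second alternative is the one that is useful for automata, since it enlarges a set of states that can be sent to a single state. To bound the length of the resulting word, we must know how many generators are needed to reach a favourable position. That is the subject of this paper, and it leads to Theorem \ref{main}.

A \emph{reset word} of an automaton is a word that sends all states to the same state. The \Cerny\ conjecture asserts that if an automaton with $n$ states has a reset word, then it has one of length at most $(n-1)^2$, which would be sharp \cite{Cerny}. The best published general bound, due to Shitov \cite{Shitov}, is about $0.1654n^3$; see \cite{Szykula,Volkov} for surveys. Synchronising groups were introduced in the hope of proving the conjecture for automata whose permutation letters generate a suitable transitive group $G$ (see \cite{Cameron}).

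The conjecture is known when one letter is an $n$-cycle \cite{Dubuc}, more generally for one-cluster automata \cite{ZhuCluster}, and when $G$ is a regular $p$-group \cite{Su}. For an arbitrary transitive group, the method of Rystsov \cite{Rystsov} gives a reset word of length at most $1+(n-2)(n-1+d)$, where $d$ is the diameter of the Cayley digraph of $G$. This was refined in \cite{Steinberg} and \cite[Theorem 9.2]{ACS}. However, $d$ can be quadratic in $n$, and for $A_n$, or for linear groups of large dimension over a small field, the general bounds on $d$ surveyed in \cite{EMST} are not even polynomial in $n$. Zhu \cite{Zhu}, extending work of Gonze et al.\ \cite{GGGJV}, avoided the diameter and obtained the bound $2n^2-7n+7$, on the assumption that every letter has rank at least $n-1$. Without an assumption on the ranks, no subcubic bound appears to have been known, even when $G$ is $2$-transitive and generated by two letters.

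We prove bounds that require no information on the diameter of $G$ or on the ranks of the letters. If $k$ letters generate a transitive group, then there is a reset word of length
\[
O\big(k^{1/4}n^{11/4}\log^{7/4}n\big).
\]
Over any alphabet there is also one of length $O(n^2\log n\log|G|)$. We deduce the bound $O(n^2\log^3n)$ for all primitive groups other than those built from alternating groups acting on subsets, and a subcubic bound for all primitive groups other than $A_n$ and $S_n$ (Corollary \ref{primitive}). We do not prove the \Cerny\ bound itself. Also, one case remains in which we do not improve on the cubic bound; it requires both $n^{1-o(1)}$ letters for transitivity and an alternating section of degree $n^{1-o(1)}$.

The main tool, Theorem \ref{directed}, concerns permutation groups alone. It says that a small set can be moved to a position that is essentially no worse than average by a word of length about $k^{1/2}n^{3/2}$, without using the inverses of the generators. Along the way, we show that a primitive group can have linearly many non-synchronising ranks, which answers a question from \cite{ABCRS}.

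\section{Reset words and transitive permutation groups}\label{sec:prelim}

Throughout, $\Omega$ is a set of size $n\ge3$, maps act on the right, logarithms are natural unless a base is shown, and all implied constants are absolute. We write $\chi_B$ for the characteristic vector of $B\subseteq\Omega$, and $\allones$ for $\chi_\Omega$.

An \emph{automaton} $\cA$ is a finite set of maps $\Omega\to\Omega$, called \emph{letters}. A word $w$ in the letters acts by composition, and $Bw^{-1}$ denotes the preimage of $B$. The \emph{rank} of $w$ is $|\Omega w|$, and $w$ \emph{collapses} $B$ if $|Bw|=1$. The automaton is \emph{synchronising} if some word collapses $\Omega$, and the least length of such a word is the \emph{reset threshold} $\rt(\cA)$. In that case any two points can be collapsed by a word of length at most $\binom n2$, since a shortest such word never returns to an unordered pair. In particular, $\rt(\cA)\le n^3/2$.

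Let $S$ be a generating set of a transitive group $G$ on $\Omega$. We write $S^{\le r}$ for the set of products of at most $r$ elements of $S$; inverses are \textbf{not} allowed. Let $D$ be the least integer such that each point is mapped to each other point by an element of $S^{\le D}$. Note that $D\le n-1$, however large the diameter of $G$ may be.

\begin{defn}\label{balance}
A \emph{test vector} is a vector $y\in\R^\Omega$ with $y\cdot\allones=0$ and $\|y\|_\infty\le n^2$. The \emph{balancing radius} $\rho(B)$ of $B\subseteq\Omega$, with respect to $S$, is the least $r$ such that for every test vector $y$ there is $g\in S^{\le r}$ with $y\cdot\chi_{Bg}<1$. We let $\rho_s$ be the maximum of $\rho(B)$ over $|B|\le s$.
\end{defn}

The average of $y\cdot\chi_{Bg}$ over $g\in G$ is zero (cf.\ \cite[Lemma 2.4]{BL}), so $\rho(B)$ is finite. We will use the following standard pigeonhole argument on the growth of balls (cf.\ \cite{BS}).

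\begin{lemma}\label{doubling}
Let $G$ act on a finite set $X$, let $x\in X$, and put $X_r=xS^{\le r}$. Then $|X_{r+D}|\le2|X_r|$ for some $r\le D\log_2|X|$.
\end{lemma}

\begin{proof}
Otherwise $|X_{iD}|>2^i>|X|$ for $i=\lfloor\log_2|X|\rfloor+1$.
\end{proof}

For the rest of this section, $\cA$ is a synchronising automaton, $A$ is a set of its letters that are permutations and generate a transitive group $G$, and $S=\{a^{-1}:a\in A\}$. Thus for each $g\in S^{\le r}$ there is a word $w$ of length at most $r$ that acts as $g^{-1}$, so that $Bw^{-1}=Bg$. For a word $w$, let $m_w$ be the vector with entries $m_w(q)=|qw^{-1}|$. Then
\[
|Bw^{-1}|=m_w\cdot\chi_B,\qquad m_w\cdot\allones=n.
\]
The next lemma is the usual dimension argument of the subject (see \cite{Kari,Rystsov}).

\begin{lemma}\label{span}
There are words $u_1,\ldots,u_{n-1}$ of length at most $n-1$ such that $\allones,m_{u_1},\ldots,m_{u_{n-1}}$ is a basis of $\R^\Omega$.
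\end{lemma}

\begin{proof}
Let $V_j$ be spanned by the $m_w$ with $w$ of length at most $j$, so that $V_0=\langle\allones\rangle$. For each letter $a$, the vector $m_{wa}$ depends linearly on $m_w$. So the chain $V_0\subseteq V_1\subseteq\cdots$ is constant after its first repetition, and $V_{n-1}$ contains every $m_w$. By transitivity, for each $q\in\Omega$ there is a reset word $w$ with image $\{q\}$, and then $m_w=n\chi_{\{q\}}$. Hence $V_{n-1}=\R^\Omega$.
\end{proof}

By adding these vectors together, we obtain a single test vector that serves for all subsets.

\begin{lemma}\label{extend}
If $\varnothing\ne B\ne\Omega$, then $|Bw^{-1}|>|B|$ for some word $w$ of length at most $n-1+\rho(B)$.
\end{lemma}

\begin{proof}
The vector $y=\sum_{i=1}^{n-1}(\allones-m_{u_i})$ is a test vector. Choose $g\in S^{\le\rho(B)}$ such that $C=Bg$ satisfies $y\cdot\chi_C<1$. Then the integers
\[
(\allones-m_{u_i})\cdot\chi_C=|C|-|Cu_i^{-1}|
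\]
have sum at most $0$. They are not all zero, because the vectors $\allones-m_{u_i}$ span $\allones^\perp$ and $\chi_C$ is not constant. So $|Cu_i^{-1}|>|C|$ for some $i$. Take $w$ to be $u_i$ followed by a word acting as $g^{-1}$.
\end{proof}

We can either enlarge a collapsible set until it is all of $\Omega$, or stop at a small set and use it many times.

\begin{proposition}\label{assembly}
The following hold.
\begin{enumerate}[(a)]
\item $\rt(\cA)\le(n-1)(n-1+\rho_n)$.
\item $\rt(\cA)=O\big(n(\rho_s+n\log n)\log n+n^3/s\big)$ for every integer $s$ with $1\le s\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $v$ collapses $B$, then $wv$ collapses $Bw^{-1}$ whenever this set is nonempty. So starting from a point and applying Lemma \ref{extend} at most $s-1$ times, we find a word $v$ of length at most $(s-1)(n-1+\rho_s)$ that collapses a set $B$ of size $s$. Taking $s=n$ gives (a).

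For (b), apply Lemma \ref{doubling} to the orbit $X$ of $B$, with $x=B$. Since $|X|\le n^s$, we have $r+D=O(sn\log n)$. Some point lies in at least $s|X_r|/n$ members of $X_r$. Translating by elements of $S^{\le D}$, we see that every point lies in at least $s|X_r|/n\ge s|X_{r+D}|/(2n)$ members of $X_{r+D}$. So for every $Z\subseteq\Omega$ there is $g\in S^{\le r+D}$ with
\[
|Z\cap Bg|\ge\frac{s|Z|}{2n}.
\]
A word acting as $g^{-1}$, followed by $v$, sends all points of $Z\cap Bg$ to one point. This word has length $O(s(\rho_s+n\log n))$, and if $|Z|\ge4n/s$ then it reduces the size of $Z$ by at least $s|Z|/(4n)$. Hence $O((n/s)\log n)$ such words take $\Omega$ to a set of size at most $4n/s$. We collapse the remaining points a pair at a time, using at most $2n^3/s$ further letters.
\end{proof}

\section{Two examples}

The balancing radius of a large set can be quadratic, so Proposition \ref{assembly}(a) alone cannot give a subcubic bound for all groups.

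\begin{example}
Let $n$ be even, let $S$ consist of the transpositions $(i,i+1)$ of $\{1,\ldots,n\}$, and let $B=\{1,\ldots,n/2\}$. For the test vector $y(q)=n+1-2q$, we have $y\cdot\chi_B=n^2/4$. Each generator changes the integer $y\cdot\chi_{Bg}$ by at most $2$. Therefore $\rho(B)\ge n^2/8$.
\end{example}

For a small set, we cannot simply search the whole orbit: two generators may need about $n^2/4$ steps to move one pair of points to another \cite{GGGJV}.

For primitive groups, one might instead hope that the compression of $\Omega$ can stall at only a few ranks. An integer $r<n$ is a \emph{non-synchronising rank} of $G$ if there is a map $f$ of rank $r$ such that the monoid $\langle G,f\rangle$ contains no constant map. Ara\'ujo, Bentz, Cameron, Royle and Schaefer found primitive groups with about $\sqrt n$ such ranks, and asked whether the number is always $o(n)$ \cite[Problem 9.5]{ABCRS}. The answer is negative. This result is not needed later.

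\begin{proposition}
For $n=9^d$ with $d\ge4$, there is a primitive group of degree $n$ with at least $n/729$ non-synchronising ranks.
\end{proposition}

\begin{proof}
Let $\Gamma_1$ be the Hamming graph $H(2,3)$, on nine vertices. Let $\Gamma_d$ be the graph on $d$-tuples of its vertices in which two tuples are adjacent if they are adjacent in at least one coordinate. It admits the primitive group $(S_3\wr S_2)\wr S_d$ in product action. Let $R_d$ be the set of ranks of endomorphisms of $\Gamma_d$, with $R_0=\{1\}$. No endomorphism is constant, so every element of $R_d$ other than $9^d$ is a non-synchronising rank.

Write $j*R$ for the set of sums of $j$ elements of $R$. Let $c$ be a retraction of $\Gamma_1$ onto a triangle, and choose an endomorphism $f_i$ of $\Gamma_{d-1}$ for each vertex $i$ of this triangle. Then $(x,x')\mapsto(xc,x'f_{xc})$ is an endomorphism of $\Gamma_d$, because images with different first coordinates are always adjacent. Hence $R_d\supseteq3*R_{d-1}$, and $3^d,9^d\in R_d$.

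Put $e_d=9^d-3^d$. This is a multiple of $6$, and $e_d\le12e_{d-1}$ for $d\ge2$. We claim that for $d\ge1$, the set $18*R_d$ contains $18\cdot3^d+z$ for every multiple $z$ of $6$ in $[0,12e_d]$. Write $z=je_d+z'$ with $0\le j\le12$ and $0\le z'<e_d$. Take $j$ summands equal to $9^d$ and $12-j$ equal to $3^d$. The other six must have sum $18\cdot3^{d-1}+z'$. This is possible for $d=1$ because $z'=0$, and for $d\ge2$ by induction, since $6*R_d\supseteq18*R_{d-1}$. It follows that the subset $27*R_{d-3}$ of $R_d$ has at least $2e_{d-3}\ge9^{d-3}$ elements, all less than $9^d$.
\end{proof}

\section{Balancing by random walks}

In this section and the next, $S$ is any set of $k$ permutations generating a transitive group $G$ on $\Omega$, and $X$ is the $G$-orbit of a subset $B$ of $\Omega$. We first treat groups of small order.

\begin{proposition}\label{small}
We have $\rho(B)\le D(1+\log_2|G|)(1+3\log_2n)$.
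\end{proposition}

\begin{proof}
By Lemma \ref{doubling} for the regular action, there is $r\le D\log_2|G|$ with $|S^{\le r+D}|\le2|S^{\le r}|$. Let $P$ be the average of the permutation matrices of the elements of $S^{\le r+D}$, and let $p,q\in\Omega$. At least $|S^{\le r}|/n$ elements of $S^{\le r}$ map $p$ to one and the same point, and some element of $S^{\le D}$ maps that point to $q$. So $P(p,q)\ge1/(2n)$. Therefore
\[
P=\tfrac1{2n}J+\tfrac12P',
\]
where $J$ is the all-ones matrix and $P'$ is doubly stochastic. So $P$ preserves the vectors with sum zero, and at least halves their supremum norm. If $y$ is a test vector and $j=\lfloor3\log_2n\rfloor+1$, then $\chi_BP^jy^\top\le2^{-j}n^3<1$. The left-hand side is an average of numbers $y\cdot\chi_{Bg}$ with $g\in S^{\le j(r+D)}$.
\end{proof}

For large groups we work on $X$ instead of $G$. For a function $F$ on any $G$-set, define
\[
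\Delta F(x)=\sum_{a\in S}\big(F(xa)+F(xa^{-1})-2F(x)\big).
\]
For $y\in\R^\Omega$, let $\psi_y$ be the function on $X$ given by $\psi_y(Y)=y\cdot\chi_Y$. Then $\Delta\psi_y=\psi_{\Delta y}$ and $|\psi_y|\le\sqrt n\,\|y\|_2$. For a test vector, $\sqrt n\,\|y\|_2\le n^3$. From now on, put
\[
L=\log(4n^3),
\]
and note that $L>4$.

\begin{lemma}\label{gap}
The eigenvalues of $\Delta$ on $\allones^\perp\subseteq\R^\Omega$ lie in $[-4k,-1/n^2]$.
\end{lemma}

\begin{proof}
The operator $\Delta$ is symmetric, and $-y\cdot\Delta y=\sum_{a\in S}\sum_{q\in\Omega}(y(qa)-y(q))^2\le4k\|y\|_2^2$. If $0\ne y\in\allones^\perp$, then a path with fewer than $n$ edges leads from a point where $|y|$ is largest to a point where $y$ has the opposite sign. By the Cauchy--Schwarz inequality, $-y\cdot\Delta y\ge\|y\|_\infty^2/n\ge\|y\|_2^2/n^2$.
\end{proof}

So a random walk needs about $kn^2$ steps to average out a test vector. If inverses are available, then it travels only about the square root of this distance. Indeed, the Carne--Varopoulos inequality \cite{Carne,Varopoulos} states that a symmetric stochastic matrix $P$ satisfies $P^t(x,x')\le2\exp(-d^2/(2t))$, where $d$ is the distance from $x$ to $x'$ in the graph of nonzero entries of $P$.

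\begin{proposition}\label{symmetric}
If $S=S^{-1}$, then $\rho(B)=O\big(n\sqrt{k\log n\log(n|X|)}\big)$.
\end{proposition}

\begin{proof}
Run the random walk on $X$ with matrix $I+\Delta/(4k)$ for $t=\lceil4kn^2L\rceil$ steps from $B$, and let $Y$ be its endpoint. For a test vector $y$, Lemma \ref{gap} gives $\E\,\psi_y(Y)\le n^3e^{-L}=1/4$. Let $r=\lceil\sqrt{2t\log(16n^3|X|)}\rceil$. The probability that $Y\notin BS^{\le r}$ is at most $1/(8n^3)$. If $\psi_y\ge1$ on $BS^{\le r}$, then $\E\,\psi_y(Y)\ge7/8-1/8$, a contradiction. Hence $\rho(B)\le r$.
\end{proof}

\section{Balancing without inverses}

An automaton need not have a short word for the inverse of a letter, and then the random walk above may leave $BS^{\le r}$ at its first step. We will still let $\psi_y$ evolve under $\Delta$, but we measure it with a weight concentrated on $BS^{\le r}$, in the spirit of Davies' method for heat kernels \cite{Davies}. This weight varies slowly in the forward direction only, and its jumps create error terms. We control them using the fact that $\psi_y$ has few frequencies along each cycle of a generator.

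We begin with a standard reproducing kernel estimate.

\begin{lemma}\label{hardy}
Let $W$ be a finite set of complex numbers of modulus $1$, and let $F(j)=\sum_{\omega\in W}c_\omega\omega^j$. If $0\le\sigma<\lambda<1$, then
\[
|F(0)|^2\le(1-\lambda^2)\Bigg(\sum_{\omega\in W}\frac1{|1-\sigma\omega|^2}\Bigg)\sum_{j\ge0}\lambda^{2j}|F(j)-\sigma F(j+1)|^2 .
\]
\end{lemma}

\begin{proof}
We work in the Hardy space $H^2$ of power series with square-summable coefficients. Evaluation at a point $p$ of the open unit disc is the inner product with $\kappa_p(z)=1/(1-\bar pz)$, and $\|\kappa_p\|^2=1/(1-|p|^2)$. Put
\[
h(z)=\sum_{j\ge0}\lambda^j\big(F(j)-\sigma F(j+1)\big)z^j,\qquad
b(z)=\prod_{\omega\in W}\frac{z-\lambda\bar\omega}{1-\lambda\omega z},\qquad p=\sigma/\lambda .
\]
The series for $h(p)$ telescopes to $F(0)$. Also, $h$ is a linear combination of the $\kappa_{\lambda\bar\omega}$, and $b$ vanishes at each $\lambda\bar\omega$, so $h$ is orthogonal to $b\kappa_p$. Since $|b|=1$ on the unit circle, multiplication by $b$ is an isometry. Therefore
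\[
|F(0)|^2=\big|\langle h,\kappa_p-\overline{b(p)}\,b\kappa_p\rangle\big|^2\le\|h\|^2\,\frac{1-|b(p)|^2}{1-p^2}.
\]
Finally, $1-\prod x_i\le\sum(1-x_i)$ for $x_i\in[0,1]$, and so
\[
1-|b(p)|^2\le\sum_{\omega\in W}\Bigg(1-\bigg|\frac{p-\lambda\bar\omega}{1-\lambda\omega p}\bigg|^2\Bigg)=\sum_{\omega\in W}\frac{(1-\lambda^2)(1-p^2)}{|1-\sigma\omega|^2}.\qedhere
\]
\end{proof}

For a permutation $a$ of $\Omega$, let $\nu_a$ be the number of distinct eigenvalues of its permutation matrix. Thus $\nu_a$ is at most $n$, and at most the order of $a$. Put $\nu=\sum_{a\in S}\nu_a$. Fix $\delta$ with $0<\delta\le1/(4n)$, put $\lambda=1-\delta$, and for real $x,x'$ write
\[
Q(x,x')=\frac{(x'-x)^2}{1+|x|+|x'|}.
\]
The next lemma bounds one backward step along a cycle in terms of forward steps alone.

\begin{lemma}\label{trace}
Let $y\in\R^\Omega$, $Y\in X$ and $a\in S$, and put $F(j)=\psi_y(Ya^j)$ for $j\in\mathbb{Z}$. Let
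\[
U=\delta\sum_{j\ge0}\lambda^j\big(1+|F(j)|\big),\qquad V=\delta\sum_{j\ge0}\lambda^jQ\big(F(j),F(j+1)\big).
\]
Then $|F(-1)-F(0)|\le23\sqrt{\nu_a\tau}\,(U/\tau+V)$ for every $\tau\ge n^2$.
\end{lemma}

\begin{proof}
Put $f(j)=F(j+1)-F(j)$, and let $W$ be the set of eigenvalues of $a$. Lemma \ref{hardy} applies to all shifts of $F$ and of $f$.

First take $\sigma=1-1/n$. Then $|1-\sigma\omega|^2=n^{-2}+\sigma|1-\omega|^2$. The sum of $|1-\omega|^{-2}$ over the nontrivial $\ell$-th roots of unity is $(\ell^2-1)/12$, and the cycle lengths of $a$ add up to $n$. Hence
$\sum_{\omega\in W}|1-\sigma\omega|^{-2}\le n^2+n^2/6\le2n^2$.
Moreover, $F(j)-\sigma F(j+1)=F(j)/n-\sigma f(j)$ and $1-\lambda^2\le2\delta$. Applying Lemma \ref{hardy} to the shift of $F$ by $i\ge0$, we obtain
\begin{equation}\label{eq:sup}
\lambda^{2i}F(i)^2\le8\delta\sum_{j\ge0}\lambda^{2j}\big(F(j)^2+n^2f(j)^2\big).
\end{equation}
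Let $K$ be the larger of $1$ and $\sup_{i\ge0}\lambda^i|F(i)|$. As $\lambda\ge1/2$, we have $\lambda^j(1+|F(j)|+|F(j+1)|)\le4K$ for $j\ge0$. So
\begin{equation}\label{eq:squares}
\delta\sum_{j\ge0}\lambda^{2j}F(j)^2\le KU,\qquad\delta\sum_{j\ge0}\lambda^{2j}f(j)^2\le4KV.
\end{equation}
If $K>1$, then \eqref{eq:sup} and \eqref{eq:squares} give $K\le8U+32n^2V$. This also holds if $K=1$, because $U\ge1$.

Now apply Lemma \ref{hardy}, with $\sigma=0$, to the shift of $f$ by $-1$:
\[
f(-1)^2\le2\delta\nu_a\Big(f(-1)^2+\sum_{j\ge0}\lambda^{2j}f(j)^2\Big).
\]
Since $2\delta\nu_a\le1/2$, it follows from \eqref{eq:squares} that
\[
f(-1)^2\le16\nu_aKV\le\nu_a\big(128UV+512n^2V^2\big)\le512\,\nu_a\tau\,(U/\tau+V)^2.\qedhere
\]
\end{proof}

We now define the weight. For $Y\in X$, let $d(Y)$ be the least $r$ such that $Y\in BS^{\le r}$, and let $\mu$ be the probability measure on $X$ proportional to $\lambda^{d(Y)}$. Since $d(B)=0$ and $d(Ya)\le d(Y)+1$, we have
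\begin{equation}\label{eq:mu}
\mu(Y)\le\lambda^{d(Y)}\quad\text{and}\quad\mu(Ya)\ge\lambda\mu(Y)\qquad(Y\in X,\ a\in S).
\end{equation}
In expectations, $Y$ will denote the random element of $X$. For a function $\psi$ on $X$, define its \emph{mass} and \emph{energy} by
\[
\cM(\psi)=\E_\mu\big(1+|\psi(Y)|\big),\qquad
\cE(\psi)=\sum_{a\in S}\cE_a(\psi),\quad\text{where }\cE_a(\psi)=\E_\mu Q\big(\psi(Y),\psi(Ya)\big).
\]
If $\mu$ were $G$-invariant, then $\E_\mu\Delta F$ would vanish for every $F$. The following is our substitute.

\begin{lemma}\label{boundary}
Let $\psi=\psi_y$ for some $y\in\R^\Omega$, and let $\Phi$ be a real function with Lipschitz constant $C$ on the range of $\psi$. Then for every $T\ge n^2$,
\[
\big|\E_\mu\Delta(\Phi\circ\psi)\big|\le24\,C\delta\sqrt{\nu T}\,\big(\cM(\psi)/T+\cE(\psi)\big).
\]
\end{lemma}

\begin{proof}
Fix $a\in S$. By \eqref{eq:mu}, $\beta(Y)=(\mu(Y)-\lambda\mu(Ya^{-1}))/\delta$ is a probability measure on $X$. For any function $H$ on $X$ we have $\delta\,\E_\beta H(Y)=\E_\mu H(Y)-\lambda\,\E_\mu H(Ya)$. Rearranging and iterating this identity give, respectively,
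\begin{align}
\E_\mu\big(H(Y)-H(Ya)\big)&=\delta\big(\E_\beta H(Y)-\E_\mu H(Ya)\big),\label{eq:parts}\\
\E_\mu H(Y)&=\E_\beta\Big(\delta\sum_{j\ge0}\lambda^jH(Ya^j)\Big).\label{eq:rays}
\end{align}
Take $H(Y)=\Phi(\psi(Ya^{-1}))-\Phi(\psi(Y))$ in \eqref{eq:parts}. The left-hand side is then the contribution of $a$ to $\E_\mu\Delta(\Phi\circ\psi)$, so this contribution has absolute value at most
\begin{equation}\label{eq:two}
C\delta\big(\E_\beta|\psi(Ya^{-1})-\psi(Y)|+\E_\mu|\psi(Ya)-\psi(Y)|\big).
\end{equation}
Let $\tau=\nu T/\nu_a\ge n^2$. By \eqref{eq:rays}, the quantities $U$ and $V$ of Lemma \ref{trace} satisfy $\E_\beta U=\cM(\psi)$ and $\E_\beta V=\cE_a(\psi)$. So the first expectation in \eqref{eq:two} is at most $23\sqrt{\nu_a\tau}\,(\cM(\psi)/\tau+\cE_a(\psi))$.

By \eqref{eq:mu}, we have $\E_\mu|\psi(Ya)|\le2\,\E_\mu|\psi(Y)|$. So by the Cauchy--Schwarz inequality, the second expectation is at most
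\[
\sqrt{3\cM(\psi)\cE_a(\psi)}\le\sqrt\tau\,\big(\cM(\psi)/\tau+\cE_a(\psi)\big).
\]
Hence \eqref{eq:two} is at most
\[
24\,C\delta\sqrt{\nu T}\,\Big(\frac{\nu_a}{\nu}\cdot\frac{\cM(\psi)}T+\cE_a(\psi)\Big),
\]
and the result follows by summing over $a$.
\end{proof}

\begin{theorem}\label{directed}
Let $S$ generate a transitive group $G$ on $\Omega$, let $B\subseteq\Omega$, and let $X$ be the $G$-orbit of $B$. Then
\[
\rho(B)\le\big\lceil384\,n\sqrt\nu\,L^{3/2}\log(8n^3|X|)\big\rceil .
\]
\end{theorem}

\begin{proof}
Let $r$ be the right-hand side, and put
\[
T=n^2L,\qquad\delta=\frac1{384L\sqrt{\nu T}}.
\]
Then $\delta\le1/(4n)$ and $24\delta\sqrt{\nu T}=1/(16L)$. By \eqref{eq:mu}, the complement of $BS^{\le r}$ in $X$ has measure at most $|X|e^{-\delta r}\le1/(8n^3)$.

Suppose that $y$ is a test vector with $\psi_y\ge1$ on $BS^{\le r}$. Since $|\psi_y|\le n^3$, the negative part of $\psi_y$ has mean at most $1/8$, and $\E_\mu\psi_y\ge3/4$. After dividing $y$ by $\max\{1,\E_\mu\psi_y\}$, we have a test vector such that
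\begin{equation}\label{eq:start}
\E_\mu\psi_y\ge3/4,\qquad\E_\mu|\psi_y|\le5/4.
\end{equation}
For $t\ge0$, let $y_t=e^{t\Delta}y$ and $\varphi_t=\psi_{y_t}$, so that $\frac{d}{dt}\varphi_t=\Delta\varphi_t$. By Lemma \ref{gap}, $|\varphi_t|\le n^3e^{-t/n^2}$. In particular, $|\varphi_T|\le1/4$, and so
\begin{equation}\label{eq:drop}
\E_\mu\varphi_0-\E_\mu\varphi_T\ge1/2.
\end{equation}
We will show that the mass and energy of $\varphi_t$ are too small to allow this.

Let $\Phi(x)=(1+|x|)\log(1+|x|)-|x|$. Then $\Phi(0)=\Phi'(0)=0$ and $\Phi''(x)=1/(1+|x|)$. On $[-n^3,n^3]$ we have $|\Phi'(x)|\le L$ and $0\le\Phi(x)\le L|x|$. Also, $1+|x|\le\Phi(x)+2$, because $z\log z-2z+3\ge3-e>0$ for $z\ge1$. So the function
\[
I(t)=2+\E_\mu(\Phi\circ\varphi_t)
\]
satisfies $I(t)\ge2$ and $I(t)\ge\cM(\varphi_t)$, and $I(0)\le2+5L/4\le2L$ by \eqref{eq:start}.

By Taylor's theorem,
\[
\Phi'(x)(x'-x)\le\Phi(x')-\Phi(x)-\tfrac12Q(x,x').
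\]
We apply this with $x=\varphi_t(Y)$ and $x'=\varphi_t(Ya^{\pm1})$, discarding the last term in the case of $a^{-1}$. Together with Lemma \ref{boundary} for $C=L$, this gives
\begin{align}
I'(t)=\E_\mu\big(\Phi'(\varphi_t)\,\Delta\varphi_t\big)
&\le\E_\mu\Delta(\Phi\circ\varphi_t)-\tfrac12\cE(\varphi_t)\notag\\
&\le\frac{I(t)}{16T}-\frac7{16}\cE(\varphi_t).\label{eq:ode}
\end{align}
Hence $\cM(\varphi_t)\le I(t)\le e^{1/16}I(0)\le3L$ for $0\le t\le T$. Integrating \eqref{eq:ode}, we obtain
\[
\frac7{16}\int_0^T\cE(\varphi_t)\,dt\le I(0)-I(T)+\frac{3L}{16}\le\frac{23L}{16},
\]
so the integral is at most $4L$. Finally, Lemma \ref{boundary} for the identity function gives
\[
\E_\mu\varphi_0-\E_\mu\varphi_T\le\int_0^T|\E_\mu\Delta\varphi_t|\,dt\le\frac1{16L}\int_0^T\Big(\frac{\cM(\varphi_t)}T+\cE(\varphi_t)\Big)\,dt\le\frac7{16},
\]
which contradicts \eqref{eq:drop}.
\end{proof}

\section{Reset thresholds in terms of the group}

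We can now combine the bounds on the balancing radius with Proposition \ref{assembly}.

\begin{theorem}[Reset thresholds]\label{main}
Let $\cA$ be a synchronising automaton with $n$ states. Suppose that a set $A$ of $k$ of its letters consists of permutations and generates a transitive group $G$, and let $\nu=\sum_{a\in A}\nu_a$.
\begin{enumerate}[(a)]
\item $\rt(\cA)=O(\nu^{1/4}n^{5/2}\log^{7/4}n)$. In particular, $\rt(\cA)=O(k^{1/4}n^{11/4}\log^{7/4}n)$.
\item $\rt(\cA)=O(n^2\log n\log|G|)$.
\item If $A$ is closed under inverses, then $\rt(\cA)=O(k^{1/3}n^{7/3}\log^{4/3}n)$. Moreover, in this case $\rt(\cA)=O(n^{8/3}\log^{4/3}n)$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S=\{a^{-1}:a\in A\}$ as in Section \ref{sec:prelim}; this does not change $k$ or $\nu$. Part (b) follows from Propositions \ref{assembly}(a) and \ref{small}, since $D\le n-1$.

The orbit of a set of size at most $s$ has size at most $n^s$. So Theorem \ref{directed} gives $\rho_s=O(sn\sqrt\nu\log^{5/2}n)$, and Proposition \ref{assembly}(b) gives
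\[
\rt(\cA)=O\big(sn^2\sqrt\nu\log^{7/2}n+n^3/s\big).
\]
Put $x=n^{1/2}\nu^{-1/4}\log^{-7/4}n$. If $x\ge1$, then the choice $s=\lfloor x\rfloor$ gives $\rt(\cA)=O(n^3/x)$. If $x<1$, then this holds trivially. As $\nu\le kn$, we have proved (a).

In (c), Proposition \ref{symmetric} gives $\rho_s=O(n\sqrt{ks}\log n)$, and so
\[
\rt(\cA)=O\big(n^2\sqrt{ks}\log^2n+n^3/s\big).
\]
We conclude in the same way with $x=n^{2/3}k^{-1/3}\log^{-4/3}n$. For the last assertion, at most $n-1$ letters of $A$ are needed for transitivity, since we can choose each one to reduce the number of orbits. Replace $A$ by these letters and their inverses.
\end{proof}

To apply this to primitive groups, we use a theorem of Mar\'oti \cite[Theorem 1.1]{Maroti}, which depends on the Classification of Finite Simple Groups. It states that a primitive group $H$ of degree $b$ is one of four Mathieu groups, or has order at most $b^{1+\lfloor\log_2b\rfloor}$, or satisfies
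\[
(A_m)^t\le H\le S_m\wr S_t,\qquad b=\tbinom mj^t,
\]
in the product action on $t$-tuples of $j$-subsets of an $m$-set. In the last case, $m^t\le b$, and so
\begin{equation}\label{eq:order}
\log|H|\le tm\log m+t\log t=O(m\log b+\log^2b).
\end{equation}
We call $H$ a \emph{Cameron group} if the last case holds with $m\ge5$. Every other primitive group has $\log|H|=O(\log^2b)$.

\begin{corollary}\label{primitive}
Let $\cA$ be a synchronising automaton with $n$ states and any number of letters, some of which generate a primitive group $G$.
\begin{enumerate}[(a)]
\item If $G$ is not a Cameron group, then $\rt(\cA)=O(n^2\log^3n)$.
\item If $G$ is not $A_n$ or $S_n$, then $\rt(\cA)=O(n^{5/2}\log^2n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(b). A Cameron group other than $A_n$ and $S_n$ has $n\ge\binom m2$, and so $\log|G|=O(\sqrt n\log n)$ by \eqref{eq:order}.
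\end{proof}

A synchronising group is affine, diagonal or almost simple (see \cite{Cameron}). So part (a) covers every synchronising group, and hence every separating, spreading or $\mathbb{Q}$I-group, apart from alternating and symmetric groups acting on points or on subsets. The dependence on the alphabet can also be removed for most imprimitive groups.

\begin{corollary}\label{imprimitive}
Let $\cA$ be a synchronising automaton with $n$ states and any number of letters, some of which generate a transitive group $G$. If $m\ge4$ and $G$ has no alternating section of degree greater than $m$, then $\rt(\cA)=O(m^{1/4}n^{11/4}\log^{9/4}n)$.
\end{corollary}

\begin{proof}
Let $\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_h=\Omega$ be a maximal chain of blocks, with $|\Lambda_0|=1$. Let $H_i$ be the primitive group that the stabiliser of $\Lambda_i$ induces on the images of $\Lambda_{i-1}$ contained in $\Lambda_i$. The degrees of the $H_i$ have product $n$. By Mar\'oti's theorem and \eqref{eq:order}, we have $\sum_i\log_2|H_i|=O(m\log^2n)$. By Theorem \ref{main}(a), it is enough to find at most $\sum_i\log_2|H_i|$ letters that generate a transitive group.

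We choose them for $i=h,\ldots,1$ in turn. Suppose that the group $K$ generated so far is transitive on the images of $\Lambda_i$, but not on the images of $\Lambda_{i-1}$. Its orbits on the latter correspond to the orbits of the subgroup $K_i\le H_i$ induced by the stabiliser of $\Lambda_i$ in $K$. Some generator of $G$ fails to preserve these orbits. Adjoining it reduces their number, and so at least doubles the order of $K_i$. This can happen at most $\log_2|H_i|$ times.
\end{proof}

So a family of automata with transitive groups can have reset thresholds $n^{3-o(1)}$ only if $n^{1-o(1)}$ letters are needed for transitivity, the permutation letters are not closed under inverses, and the groups have alternating sections of degree $n^{1-o(1)}$. A positive answer to the following question would remove this case, and would give the bound $n^{5/2+o(1)}$ for every transitive group.

\begin{problem}
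Is there a constant $c$ such that $\rho(B)=O(n|B|\log^cn)$ for every subset $B$ and every generating set of a transitive group of degree $n$?
\end{problem}

For primitive groups, it would be interesting to remove the logarithms from Corollary \ref{primitive}(a).

\begin{problem}
Is $\rt(\cA)=O(n^2)$ for every synchronising automaton whose permutation letters generate a primitive group that is not a Cameron group?
\end{problem}

\end{document}
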